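\documentclass[oneside,reqno,11pt]{amsart}
\usepackage[top=1in,bottom=1.25in,left=1.25in,right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HG}{{\widehat{G}}}
\newcommand{\ks}{\mathfrak{ks}}
\newcommand{\CO}{\mathcal{CO}}

\begin{document}

\title[Mirror symmetry for abelian covers of the pair-of-pants]{A short proof of closed-string mirror symmetry for abelian covers of the pair-of-pants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hong, Jin and Lee showed that a twisted Kodaira--Spencer map identifies the symplectic cohomology of a finite abelian cover of the pair-of-pants with the orbifold Koszul algebra of its mirror. We give a shorter proof, which computes no product on either side and uses no stretching argument. Even classes are detected by their action on one arc. Odd classes are obtained by differentiating the twisting character, or by restricting to a commutator loop.
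\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Closed-string mirror symmetry compares the symplectic cohomology of a Liouville manifold with an invariant of the singularities of a mirror potential. If the potential comes from the deformations of a Lagrangian, the closed-open map provides a natural comparison, called the Kodaira--Spencer map after \cite{FOOO}. It is a ring homomorphism for general reasons, and the problem is to show that it is bijective.

For the pair-of-pants $P$, the Lagrangian is Seidel's immersed circle $\bL$. It has a weak bounding cochain $b=x_1X_1+x_2X_2+x_3X_3$ with potential $W=x_1x_2x_3$. Let $G$ be a finite abelian group and $X\to P$ a principal $G$-bundle. The mirror of $X$ is the orbifold of $W$ by the character group $\HG$. Hong, Jin and Lee \cite{HJL} constructed a Kodaira--Spencer map in this setting and proved that it is an isomorphism. We give a new proof of their theorem.

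All the complexes involved split into sectors indexed by characters $\chi$, and each sector is graded by \emph{weights} in $H_1(P;\Z)$. We let $\chi$ range over the whole torus $T=\mathrm{Hom}(H_1(P;\Z),\C^*)$ and proceed as follows.

\begin{enumerate}
\item[\bf (a)] {\bf Counting dimensions.} In each sector, weight and parity, the source and the target have the same dimension, which is at most $2$. On the Lagrangian side this follows from a uniqueness property of Koszul matrix factorizations. It remains to prove surjectivity.

\item[\bf (b)] {\bf Even classes.} Each even piece has dimension at most $1$, so we only need to know that certain orbits have nonzero image. We let them act on the Floer cohomology of $(\bL,b)$ with an arc. The calculation involves one solution of zero energy and one polygon.

\item[\bf (c)] {\bf Odd classes.} Differentiating with respect to $\chi$ gives Bockstein operators, which commute with the Kodaira--Spencer map. They produce all odd classes from even ones, except for one class in each nontrivial sector. That class is detected by ordinary restriction to $\bL$.

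\item[\bf (d)] {\bf Passing to the cover.} We sum over $\chi\in\HG$ and take invariants.
\end{enumerate}

The result is the following. The notation is explained in Sections \ref{sec:prelim} and \ref{sec:equiv}.

\begin{thm}[{\cite[Theorem 1.3]{HJL}}]\label{thm:main}
For every finite abelian group $G$ and every principal $G$-bundle $X\to P$, the maps
\[
SC^*(X)\xrightarrow{\ \Psi\ } SC^*_{\HG}(P)^{\HG}\xrightarrow{\ \ks_{\HG}\ } CF_{\HG}((\bL,b),(\bL,b))^{\HG}\xrightarrow{\ \tau\ } K^*(W,\HG)
\]
are $G$-equivariant quasi-isomorphisms. The resulting isomorphism $SH^*(X)\cong Kos(W,\HG)$ is a ring isomorphism for the product transferred from $CF_{\HG}((\bL,b),(\bL,b))^{\HG}$.
\end{thm}

The proof in \cite{HJL} takes the ring $SH^*(P)$ from \cite{GP}, computes the differential and products of the deformed Floer complex, and matches generators and relations. The images of the nonconstant orbits are found by compactifying $P$ and applying the domain-stretching method of \cite{To}. We need none of these steps. Besides the general Floer theory recalled in \ref{subsec:CO}, we quote two calculations: the local Floer complex of a circle of orbits, and Seidel's formulas for $\mu^2$ and $\mu^3$ on $CF(\bL,\bL)$. An extension of the theorem to dimer models is given in \cite{CHJL}.

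Several ideas come from earlier work. The twisted complexes and the maps between them are those of \cite{HJL}. Step (c) develops a device of \cite[Section 4.2]{HJL}, where the twisted chain map equation for the unit determines the image of a Morse class. That paper also detects the remaining odd class by the point class of $\bL$. In step (b), the slit cylinder and the regularity of stationary solutions come from \cite{AS}. Testing symplectic cohomology on a noncompact Lagrangian appears in \cite{Pa}, and our polygon is of the kind counted by the mirror functor of \cite{CHL}. In step (a), the Koszul form of the deformed Floer complex was previously obtained by direct calculation \cite{CL,HJL}, and the reduction to fixed loci is standard \cite{Shk}.

\section{Preliminaries}\label{sec:prelim}

We work over $\C$. The surface $P$ is the union of a compact domain $P^{in}$ and three ends. Each end has coordinates $(r,\varphi)\in[1,\infty)\times\R/\Z$ and Liouville form $r\,d\varphi$. Let $\alpha_i$ be the class of the $\varphi$-circle in the $i$-th end, and put
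\[
\Gamma=H_1(P;\Z)=\Z\langle\alpha_1,\alpha_2,\alpha_3\rangle/(\alpha_1+\alpha_2+\alpha_3),\qquad T=\mathrm{Hom}(\Gamma,\C^*).
\]
For $\chi\in T$ write $\chi_i=\chi(\alpha_i)$, so that $\chi_1\chi_2\chi_3=1$. The Lie algebra of $T$ is
\[
V=\{v\in\C^3: v_1+v_2+v_3=0\}.
\]
Let $\widetilde P\to P$ be the universal abelian cover, with deck group $\Gamma$.

The bundle $\pi:X\to P$ has a monodromy $\rho:\Gamma\to G$, which need not be surjective. A character $\chi\in\HG$ gives the element $\chi\circ\rho$ of $T$, also denoted by $\chi$. On a $\Gamma$-graded space, $\chi\in\HG$ acts by $\chi(\gamma)$ in weight $\gamma$. Taking $\HG$-invariants therefore means keeping the weights in $\ker\rho$.

\subsection{Symplectic cohomology of the pair-of-pants}\label{subsec:SH}
We use the following cofinal family of Hamiltonians $H$. On $P^{in}$, $H$ is a $C^2$-small Morse function. On each end we start with a function $h(r)$ whose slope increases, with $h''>0$, from a small positive number to a large noninteger constant. Its Hamiltonian vector field is $h'(r)\partial_\varphi$. Near each radius $r_n$ with $h'(r_n)=n\in\Z_{>0}$ we add
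\[
\epsilon\bigl(1-\cos 2\pi(\varphi-nt)\bigr),\qquad 0<\epsilon\ll 1,
\]
cut off in the $r$-direction. The nonconstant orbits in the $i$-th end are then
\[
e_{i,n}(t)=(r_n,nt)\quad\text{(even)},\qquad f_{i,n}(t)=(r_n,nt+\tfrac12)\quad\text{(odd)}.
\]

The weight of an orbit is its homology class. In a given weight, the Floer complex stabilizes once the slope is large. In weight $0$ it is a Morse complex of $P$. In weight $n\alpha_i$ it is a Morse complex of the circle of unperturbed orbits \cite[Section 2]{CFHW}, \cite{BO}. That is, exactly two cylinders join $e_{i,n}$ and $f_{i,n}$, their signs are opposite because all orbits in a surface are good, and their paths $\{t=0\}$ together form a loop of class $\pm\alpha_i$.

\subsection{The orbifold Koszul complex}
Let $R=\C[x_1,x_2,x_3]$ and $W=x_1x_2x_3$. Let $\Lambda$ be the exterior algebra on odd variables $\theta_1,\theta_2,\theta_3$. We give $x_i$ weight $\alpha_i$ and $\theta_i$ weight $-\alpha_i$. For $\chi\in T$ put
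\[
I_\chi=\{i:\chi_i\neq1\},\qquad R^\chi=R/(x_i:i\in I_\chi),\qquad \theta_{I_\chi}=\prod_{i\in I_\chi}\theta_i,
\]
and let $W^\chi$ be the image of $W$ in $R^\chi$. Define
\[
K_\chi=\Bigl(R^\chi\otimes\Lambda\,\theta_{I_\chi},\ \sum_{i\notin I_\chi}\frac{\partial W^\chi}{\partial x_i}\,\partial_{\theta_i}\Bigr),\qquad K^*(W,\HG)=\Bigl(\bigoplus_{\chi\in\HG}K_\chi\Bigr)^{\HG}.
\]
The cohomology of $K^*(W,\HG)$ is $Kos(W,\HG)$. For $v\in V$ let $m_v=\sum_i v_ix_i\theta_i$.

\begin{lemma}\label{lem:koszul}
The weight spaces of $H^*(K_\chi)$ have the following dimensions, where $n\geq1$.
\begin{equation}\label{eq:table}
\begin{array}{l|cc}
 & \text{even} & \text{odd}\\ \hline
\text{weight } 0,\ \chi=1 & 1 & 2\\
\text{weight } 0,\ \chi\neq1 & 0 & 1\\
\text{weight } n\alpha_i,\ \chi_i=1 & 1 & 1\\
\text{all other cases} & 0 & 0
\end{array}
\end{equation}
Outside the second row, the odd part is spanned by classes $m_vk$, where $v\in V$ and $k$ is an even cocycle. When $\chi=1$ one can take $k\in R$.
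\end{lemma}

\begin{proof}
Suppose $\chi\neq1$. Then $|I_\chi|\geq2$, so the differential vanishes. If $|I_\chi|=3$, then $K_\chi=\C\,\theta_1\theta_2\theta_3$ has weight $0$. If, say, $I_\chi=\{2,3\}$, then $K_\chi$ has a basis consisting of $x_1^{n-1}\theta_2\theta_3$ for $n\geq1$ and $x_1^n\theta_1\theta_2\theta_3$ for $n\geq0$. These have weight $n\alpha_1$, and $m_v$ acts as $v_1x_1\theta_1$. Both claims follow.

Suppose $\chi=1$, and consider each exterior degree. In degree $0$ the cohomology is $R/(x_2x_3,x_3x_1,x_1x_2)$, with basis $1$ and the $x_i^n$. In degree $1$, the element $\sum a_i\theta_i$ is closed exactly when $x_i$ divides $a_i$ for all $i$ and $\sum a_i/x_i=0$. So $a\otimes v\mapsto am_v$ identifies $R\otimes V$ with the cocycles. The differentials of $\theta_2\theta_3$, $\theta_3\theta_1$, $\theta_1\theta_2$ are the elements $-x_i\otimes v^{(i)}$, where
\[
v^{(1)}=(0,1,-1),\qquad v^{(2)}=(-1,0,1),\qquad v^{(3)}=(1,-1,0).
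\]
A monomial $a$ therefore contributes $V/\langle v^{(i)}: x_i\mid a\rangle$ to the cohomology. This space has dimension $2$ for $a=1$, dimension $1$ for $a=x_i^n$, and is zero otherwise.

In degree $2$, the element $a_1\theta_2\theta_3+a_2\theta_3\theta_1+a_3\theta_1\theta_2$ is closed exactly when $a_1x_1=a_2x_2=a_3x_3$. It is then a multiple of the differential of $\theta_1\theta_2\theta_3$. In degree $3$ the differential is injective.
\end{proof}

\subsection{The Seidel Lagrangian}\label{subsec:L}
Draw $P$ as a sphere with punctures $q_1,q_2,q_3$ on the equator, at longitudes $0$, $2\pi/3$, $4\pi/3$. The Seidel Lagrangian $j:S^1\to P$ is the curve whose latitude at longitude $\psi\in\R/4\pi\Z$ is a small positive multiple of $\cos(3\psi/2)$. It has three double points $X_i$, with $X_i$ opposite to $q_i$. They are the corners of a northern and a southern triangle. We take these triangles to have equal area, so that $\bL$ is exact, and we take $P^{in}$ to contain $\bL$.

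The point $X_1$ divides $\bL$ into two embedded loops $C_+=\{-\pi\leq\psi\leq\pi\}$ and $C_-=\{\pi\leq\psi\leq3\pi\}$. Let $U$ be the closed region south of $C_+$. It is a disk punctured at $q_1$, and its only corner is the corner $X_1$ of the southern triangle.

The surface $P$ retracts onto the three meridians through the $X_i$. Orient them southward and collapse the first. The other two become free generators $g_2,g_3$ of $\pi_1(P,X_1)$. Reading off the crossings of the equator gives
\begin{equation}\label{eq:words}
C_+=g_2^{-1}g_3,\qquad C_-=g_2g_3^{-1},\qquad \bL=g_2^{-1}g_3g_2g_3^{-1}.
\end{equation}

In particular $\bL$ lifts to $\widetilde P$, as does every arc. Fix a lift of each curve. A Floer generator from $L_0$ to $L_1$ has weight $\gamma$ if it lifts to one from $\widetilde L_0$ to $\gamma\widetilde L_1$. All Floer operations add weights.

The complex $CF(\bL,\bL)$ is the sum of $H^*(S^1)$ and two generators for each double point. We write $X_i$ for the odd generator, which is the corner of either triangle regarded as an input. Since $[\partial U]=-\alpha_1$, the weight of $X_1$ is $-\alpha_1$, and likewise for $X_2$ and $X_3$. We use the sign conventions of \cite{Se1} and the following calculation.

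\begin{prop}[{\cite[Section 10]{Se2}, see also \cite[Section 1.4]{Sh}}]\label{prop:seidel}
On $CF(\bL,\bL)$ we have $\mu^1=0$. With the product $a_2a_1=(-1)^{|a_1|}\mu^2(a_2,a_1)$, it is the exterior algebra $\Lambda$ on $\theta_i=X_i$. The operation $\mu^k$ changes exterior degree by $6-3k$. For $b=\sum x_iX_i$ we have $\mu^3(b,b,b)=-W\cdot1$.
\end{prop}

It follows that $\mu^k(b,\dots,b)=0$ for $k\neq3$. The exterior degree is the integer \emph{index} defined by a cubic differential with double poles at the punctures, and this index is also defined for orbits and for chords of arcs. We give $x_i$ index $2$. Each additional input $X_i$ lowers the index of the output generator by $2$, so all sums over insertions of $b$ below are finite.

\subsection{The closed-open map}\label{subsec:CO}
Let $\mathcal W$ be the wrapped Fukaya category whose objects are $\bL$ and embedded arcs that are radial at infinity. The curve $\bL$ is allowed because it is exact and its lift to $\widetilde P$ is embedded, which excludes disk and teardrop bubbles; compare \cite[Section 3.1]{Sh}. As usual, we take units to be strict and Hochschild cochains to be normalized.

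The closed-open map has components $\CO^k(s;a_k,\dots,a_1)$. They count disks with an interior input $s$, boundary inputs $a_i$ and one boundary output. We use three standard facts.
\begin{enumerate}
\item[(F1)] $\CO$ is a chain map from $SC^*(P)$ to the Hochschild cochains of $\mathcal W$. On cohomology it is a unital ring homomorphism, independent of the Floer data \cite{Ga,RS}.
\item[(F2)] On classes coming from $H^*(P)$, the map $\CO$ for a compact Lagrangian counts disks with an interior incidence condition \cite{RS}. Disks on $\bL$ without corners are constant. Hence the component of $\CO^0$ from $H^*(P)$ to $H^*(S^1)\subset CF(\bL,\bL)$ is $j^*$.
\item[(F3)] For curves in general position, the $A_\infty$-operations count immersed polygons with convex corners, each with a sign. Wrapped products are computed in this way after moving the arcs by the Hamiltonian flow \cite[Section 13]{Se1}, \cite[Section 4]{AAEKO}.
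\end{enumerate}

\section{Equivariant constructions}\label{sec:equiv}

\subsection{Twisting by a character}\label{subsec:twist}
For $\chi\in T$, let $E_\chi$ be the rank one local system associated with $\widetilde P$ and $\chi$. It has monodromy $\chi$, and $E_\chi\otimes E_{\chi'}=E_{\chi\chi'}$. In the $\chi$-twisted version of a Floer complex, the coefficient of a generator lies in the fiber of $E_\chi$ at its starting point. A Floer solution acts by transporting the coefficients along paths from the inputs to the output, and then multiplying them.

To choose the paths, present the domain as the plane or the upper half-plane, with the output at infinity. If there are two interior inputs, place them at the same height. Use the upward vertical ray from each input, and let the asymptotic markers point along these rays. This choice is invariant under translation and dilation, so it is compatible with gluing up to homotopy. The transport factor is therefore constant on each component of a compactified one-dimensional moduli space. Boundary points that cancel without twisting still cancel, so the $A_\infty$-relations and (F1)--(F3) hold with these coefficients.

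Trivializing $E_\chi$ away from a system of cuts turns the transport factors into the weights used in \cite{HJL}. It also shows that all matrix coefficients are Laurent polynomials in $\chi$.

\subsection{Twisted symplectic cochains}
Let $SC_\chi$ be the twisted symplectic cochain complex of $P$, with cohomology $SH_\chi$. Put $SC^*_\HG(P)=\bigoplus_{\chi\in\HG}SC_\chi$. On this and every other sum of sectors, $g\in G$ acts by $\chi(g)$ on the sector $\chi$.

\begin{lemma}\label{lem:SH}
The weight spaces of $SH_\chi$ have the dimensions \eqref{eq:table}. If $\chi_i=1$, then $e_{i,n}$ is a cocycle.
\end{lemma}

\begin{proof}
By \ref{subsec:SH}, the weight $0$ part is $H^*(P;E_\chi)$. Its Euler characteristic is $-1$, and $H^0$ is $\C$ for $\chi=1$ and zero otherwise. In weight $n\alpha_i$, the differential sends $e_{i,n}$ to $(1-\chi_i)f_{i,n}$, up to a nonzero factor. There are no orbits of other weights.
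\end{proof}

\begin{prop}\label{prop:cover}
For Floer data pulled back from $P$, there is a $G$-equivariant isomorphism of complexes $\Psi:SC^*(X)\to SC^*_\HG(P)^\HG$ that preserves products.
\end{prop}

\begin{proof}
After a choice of base points, Fourier expansion on the fibers gives $\pi_*\C=\bigoplus_{\chi\in\HG}E_\chi$, compatibly with products and with the $G$-action. An orbit of $P$ lifts to $X$ exactly when its weight lies in $\ker\rho$. So $SC^*_\HG(P)^\HG$ is the sum, over liftable orbits $a$, of the spaces of functions on $\pi^{-1}(a(0))$. Let $\Psi$ send a lift $\tilde a$ to the indicator function of $\tilde a(0)$. This is an equivariant linear isomorphism.

A cylinder or pair-of-pants with liftable inputs lifts to $X$, since the input loops generate its fundamental group. Prescribe lifts of the inputs, transport their indicator functions to the output, and multiply. If some lift of the surface has the prescribed inputs, then it is unique, and the result is the indicator function of its output. Otherwise the result is zero. Thus $\Psi$ preserves the differential and the product.
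\end{proof}

\subsection{The twisted Lagrangian Floer complex}
Let $CF_\chi$ be the $\chi$-twisted version of $R\otimes CF(\bL,\bL)$, with operations deformed by untwisted insertions of $b$. Write $d_\chi$ for its differential and $HF_\chi$ for its cohomology. Put $CF_\HG((\bL,b),(\bL,b))=\bigoplus_{\chi\in\HG}CF_\chi$.

We treat all sectors at once. Let $S=R[x_1',x_2',x_3']$, $b'=\sum x_i'X_i$ and $W'=x_1'x_2'x_3'$. On $S\otimes\Lambda$ define
\[
D(a)=(-1)^{|a|}\sum\mu^k(b',\dots,b',a,b,\dots,b).
\]
The $A_\infty$-relations give $D^2=W'-W$. The lift of $\bL$ trivializes $j^*E_\chi$. Push the path from $a$ to the output onto the boundary arc that carries the inputs $b'$. In this trivialization, transport along the arc picks up a factor $\chi_i$ at each corner $X_i$ and nothing else. Hence
\begin{equation}\label{eq:special}
(CF_\chi,d_\chi)=\bigl(R\otimes\Lambda,\ D|_{x_i'=\chi_ix_i}\bigr).
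\end{equation}

\begin{lemma}\label{lem:normal}
An $S$-linear automorphism preserving weight and index conjugates $D$ to $\delta+\iota$, where
\[
\delta=\sum_i(x_i'-x_i)\theta_i,\qquad \iota=x_2x_3\,\partial_{\theta_1}+x_1'x_3\,\partial_{\theta_2}+x_1'x_2'\,\partial_{\theta_3}.
\]
\end{lemma}

\begin{proof}
By Proposition \ref{prop:seidel}, the $\mu^k$ term of $D$ changes exterior degree by $5-2k$, and the $\mu^2$ term is $\delta$. So $D=\delta+D_{-1}+D_{-3}$, where subscripts record the change of exterior degree. The degree $0$ part of $D^2=W'-W$ gives
\[
\delta D_{-1}+D_{-1}\delta=W'-W=\delta\iota+\iota\delta.
\]
Thus $D_{-1}-\iota$ is a closed endomorphism of $(S\otimes\Lambda,\delta)$ of degree $-1$. This complex is a free resolution, because the $x_i'-x_i$ form a regular sequence. Negative Ext groups vanish, so $D_{-1}-\iota=\kappa\delta-\delta\kappa$ for some $\kappa$ of exterior degree $-2$. Passing to a homogeneous component, we may assume that $\kappa$ preserves weight and index.

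For degree reasons $\kappa^2=0$, and
\[
(1+\kappa)^{-1}D(1+\kappa)=\delta+\iota+N
\]
with $N$ of exterior degree $-3$. Squaring gives $\delta N+N\delta=0$. Since $\delta$ kills $\theta_1\theta_2\theta_3$ and is injective in exterior degree $0$, we get $N(\theta_1\theta_2\theta_3)=0$. Hence $N=0$.
\end{proof}

By \eqref{eq:special} we may now write $d_\chi=\delta_\chi+\iota_\chi$, where the subscript means that $x_i'=\chi_ix_i$. The change of basis is polynomial in $\chi$. Define $\tau:CF_\chi\to K_\chi$ by reducing coefficients to $R^\chi$ and discarding the exterior monomials not divisible by $\theta_{I_\chi}$.

\begin{prop}\label{prop:tau}
The map $\tau$ is a weight-preserving quasi-isomorphism. In particular, the weight spaces of $HF_\chi$ have the dimensions \eqref{eq:table}.
\end{prop}

\begin{proof}
For $\chi=1$ the two complexes are equal. Let $\chi\neq1$. All coefficients of $\delta_\chi$ and $\iota_\chi$ vanish in $R^\chi$, since $|I_\chi|\geq2$. So $\tau d_\chi=0$, and $\tau$ is a chain map.

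Filter both complexes by polynomial degree minus exterior degree. The maps $\delta_\chi$ and $\tau$ preserve this number, and $\iota_\chi$ raises it by $3$. The filtration is finite in each index, so it suffices to prove the claim with $\delta_\chi$ in place of $d_\chi$. The complex is then the Koszul complex of the regular sequence $((\chi_i-1)x_i)_{i\in I_\chi}$, tensored with the exterior algebra on the remaining $\theta_i$. The map $\tau$ is the usual projection onto its cohomology.
\end{proof}

For $v\in V$, let a dot denote the derivative at $t=0$ along the path $(\chi_ie^{tv_i})_i$ in $T$. Differentiating $d_\chi^2=0$ shows that $\dot d$ anticommutes with $d_\chi$. So $\dot d$ induces a weight-preserving odd operator $B_v$ on $HF_\chi$, the \emph{Bockstein operator}. The same construction defines $B_v$ on $SH_\chi$.

\begin{cor}\label{cor:bockstein}
Outside the second row of \eqref{eq:table}, the odd part of $HF_\chi$ is spanned by the images of even classes under the operators $B_v$.
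\end{cor}

\begin{proof}
We have $\dot d=\sum v_i\chi_ix_i\theta_i+\dot\iota$, where $\dot\iota$ is a linear combination of the operators $(W/x_i)\partial_{\theta_i}$. If $\chi=1$, then $\dot dk=m_vk$ for $k\in R$. If $\chi\neq1$, then $\tau\dot\iota=0$, and so $\tau\dot d=m_v\tau$. Now apply Lemma \ref{lem:koszul} and Proposition \ref{prop:tau}.
\end{proof}

\section{Mirror symmetry for abelian covers}

\subsection{Kodaira--Spencer map}
Using the twisted closed-open map, define
\[
\ks_\chi:SC_\chi\to CF_\chi,\qquad \ks_\chi(s)=\sum_{k\geq0}\CO^k(s;b,\dots,b).
\]
This is the weighted count of punctured disks in \cite[Section 4.1]{HJL}. It preserves weight and parity. Let $KS_\chi$ be the map on cohomology, and put $\ks_\HG=\bigoplus_{\chi\in\HG}\ks_\chi$.

Insert $b$ at every boundary input in the identities behind (F1). The terms containing $\sum\mu^k(b,\dots,b)=-W\cdot1$ drop out, since the cochains are normalized. What remains says that $\ks_\chi$ is a chain map, that $KS_1$ is unital, and that
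\begin{equation}\label{eq:ring}
KS_{\chi\chi'}(s\cdot s')=KS_\chi(s)\cdot KS_{\chi'}(s').
\end{equation}
Differentiating the chain map equation gives $\ks\,\dot d-\dot d\,\ks=d\,\dot{\ks}-\dot{\ks}\,d$. Therefore
\begin{equation}\label{eq:commute}
KS_\chi\circ B_v=B_v\circ KS_\chi .
\end{equation}

\subsection{Two nonvanishing results}

\begin{lemma}\label{lem:even}
If $\chi_i=1$ and $n\geq1$, then $KS_\chi(e_{i,n})\neq0$.
\end{lemma}

\begin{proof}
By symmetry we may take $i=1$. Write $e=e_{1,n}$. Let $\ell$ be the equatorial arc from $q_1$ to $q_2$, pushed slightly off $X_3$. We arrange that $\ell=\{\varphi=0\}$ in the two ends. It meets $\bL$ in two points, $p\in C_+$ and $p_-\in C_-$.

Set $x_2=x_3=0$, so that $b$ becomes the bounding cochain $b_1=x_1X_1$, with zero curvature. The small triangle with corners $p,p_-,X_3$ shows that the weights of $p$ and $p_-$ differ by $\pm\alpha_3$. This is not a multiple of $\alpha_1$, so the differential on $CF(\ell,(\bL,b_1))$ vanishes for every twisting.

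Let $\ell'$ be the image of $\ell$ under the time-one flow of $H$. It is close to $\ell$ in $P^{in}$, so the same holds for $\ell'$ and its intersection points $p',p_-'$. Since $\bL$ is compact, the $\chi$-twisted wrapped Floer cohomology of $\ell$ with $(\bL,b_1)$ is thus the free $\C[x_1]$-module on $p'$ and $p_-'$.

Evaluate the Hochschild cocycle equation for $\CO(e)$ on the inputs $(b_1,\dots,b_1,p)$. In this module it gives
\begin{equation}\label{eq:module}
\mu^2_{b_1}\bigl(\ks_\chi(e)|_{x_2=x_3=0},\,p\bigr)=\pm\,\mu^2_{b_1}\bigl(p,\,\CO^0_\ell(e)\bigr),
\end{equation}
where $\mu^2_{b_1}$ is the deformed product and $\CO^0_\ell$ is the component of $\CO^0$ at $\ell$. If $\ks_\chi(e)$ were exact, the left side would vanish. We show that the right side does not.

\medskip
\noindent\emph{Step 1: computing $\CO^0_\ell(e)$.}
The only chord from $\ell$ to $\ell$ of weight $n\alpha_1$ is $c(t)=(r_n,nt)$, which is the orbit $e$ regarded as a path. So $\CO^0_\ell(e)$ is a multiple of $c$.

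Present the domain of $\CO^0$ as the cylinder $\R\times S^1$ cut open along $(-\infty,0]\times\{0\}$. The closed form $dt$ vanishes along the boundary, so we may use the equation $(du-X_{H_t}\otimes dt)^{0,1}=0$. The energy of a solution is the difference of the actions of $e$ and $c$, which is zero. Hence the only solution is $u(s,t)=e(t)$.

This solution is regular. To see this, replace $\varphi$ by $\varphi-nt$, which does not change the boundary condition. The Hamiltonian near $e$ becomes $h(r)-nr+\epsilon(1-\cos2\pi\varphi)$, and $u$ becomes the constant map to its nondegenerate minimum. Let $Q$ be the quadratic part there. For small $\epsilon$ the flow of $Q$ is a slow elliptic rotation. The local degrees of $e$ and $c$ are then the Morse indices of $Q$ and $Q|_{T\ell}$. Both are zero, so the linearized operator has Fredholm index zero. An element of its kernel is a decaying solution of Floer's equation for $Q$ in the tangent plane, with boundary on the line $T\ell$. By the same energy identity it is independent of $s$, and so it vanishes.

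Thus $\CO^0_\ell(e)=\pm c$.

\medskip
\noindent\emph{Step 2: computing the product with $p$.}
By (F3), the coefficient of $p'$ in $\mu^2_{b_1}(p,c)$ counts immersed polygons of the following kind. The boundary runs counterclockwise along $\ell'$ from $p'$ to $c$, along $\ell$ from $c$ to $p$, and along $\bL$ from $p$ to $p'$. The last side may have corners only at $X_1$.

There is such a polygon. Each of $\ell$ and $\ell'$ meets the punctured disk $U$ in a single ray from $C_+$ to $q_1$. In the universal cover of $U$, take lifts of these rays through a lift of $c$. They meet only there, because $c$ is the only chord of its weight. So they cut off an embedded polygon whose remaining side runs $n$ times around $C_+$. That side has $n$ convex corners, each an input $X_1$. In the end, the lift of $\ell$ is $\{\varphi=n\}$ and the lift of $\ell'$ is a small perturbation of $\{\varphi=h'(r)\}$. The polygon lies between them in $\{r\leq r_n\}$, so its sides occur in the required order.

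There is no other such polygon. The side on $\bL$ turns only at $X_1$, so it is a path without backtracking in the abstract figure eight $C_+\vee C_-$. Its homotopy class in $P$ is determined by the other two sides. By \eqref{eq:words}, $C_+$ and $C_-$ do not commute in the free group $\pi_1(P)$, so they freely generate a subgroup. The homotopy class of the side in the figure eight is therefore determined, and hence so is the side itself. The whole boundary thus agrees with that of the polygon above. It lifts to a Jordan curve in the universal cover of $P$, and such a curve bounds only one immersed disk.

The coefficient of $p'$ on the right side of \eqref{eq:module} is therefore a nonzero multiple of $x_1^n$.
\end{proof}

The second result uses the fact that $\bL$ is a Pochhammer contour.

\begin{lemma}\label{lem:odd}
If $\chi\neq1$, then $KS_\chi$ is injective on $H^1(P;E_\chi)\subset SH_\chi$.
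\end{lemma}

\begin{proof}
Setting $x_1=x_2=x_3=0$ is a chain map from $CF_\chi$ to $CF(\bL,\bL)$ with zero differential. By (F2), it therefore suffices to show that
\[
j^*:H^1(P;E_\chi)\to H^1(S^1;j^*E_\chi)
\]
is injective. By \eqref{eq:words}, $\bL$ is the commutator of two free generators. Attaching a disk to $P$ along $j$ thus gives a space homotopy equivalent to $S^1\times S^1$, over which $E_\chi$ extends. The kernel of $j^*$ is the image of $H^1(S^1\times S^1;E_\chi)$. For $\chi\neq1$ this group vanishes by the K\"unneth formula.
\end{proof}

\subsection{Proof of the main theorem}

\begin{thm}\label{thm:sector}
For every $\chi\in T$, the map $KS_\chi:SH_\chi\to HF_\chi$ is an isomorphism.
\end{thm}

\begin{proof}
By Lemma \ref{lem:SH} and Proposition \ref{prop:tau}, both sides have the dimensions \eqref{eq:table}. So it suffices to prove surjectivity.

Each nonzero even weight space of $HF_\chi$ is a line. It lies in the image by unitality in the first row, and by Lemma \ref{lem:even} in the third. By \eqref{eq:commute} the image is stable under the operators $B_v$. By Corollary \ref{cor:bockstein} it therefore contains the odd parts of the first and third rows. The second row is a line, and it lies in the image by Lemma \ref{lem:odd}.
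\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The map $\Psi$ is a $G$-equivariant isomorphism by Proposition \ref{prop:cover}. The maps $\ks_\chi$ and $\tau$ are quasi-isomorphisms in each sector and weight, by Theorem \ref{thm:sector} and Proposition \ref{prop:tau}. Summing over $\chi\in\HG$ and over the weights in $\ker\rho$ gives the other two quasi-isomorphisms. They preserve sectors, so they are $G$-equivariant.

On cohomology, $\Psi$ and $\ks_\HG$ preserve products by Proposition \ref{prop:cover} and \eqref{eq:ring}. The map $\tau$ preserves them by the definition of the transferred product.
\end{proof}

\subsection{Examples}
We read off the two examples of \cite{HJL} from \eqref{eq:table}.

\subsubsection{Four-punctured sphere}
Here $G=\Z/2$, and the nontrivial character is $(-1,-1,1)$. In weight $0$ the two sectors have dimensions $(1,2)$ and $(0,1)$, which add up to the Betti numbers $(1,3)$ of $X$. The weights $2n\alpha_1$ and $2n\alpha_2$ occur only in the untwisted sector, while $n\alpha_3$ occurs in both. This accounts for the four ends.

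\subsubsection{Three-punctured torus}
Here $G=\Z/3$, and the nontrivial characters are $(\zeta,\zeta,\zeta)$ with $\zeta$ a primitive cube root of unity. Each contributes one odd class of weight $0$, which gives the Betti numbers $(1,4)$. The three ends correspond to the weights $3n\alpha_i$ in the untwisted sector.

\end{document}
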